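\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\BB{\mathbb B}\def\VV{\mathbb V}\def\eps{\varepsilon}
\def\cA{\mathcal A}\def\cT{\mathcal T}\def\cL{\mathcal L}\def\bC{\mathbf C}
\def\dist{\operatorname{dist}}\def\Tr{\operatorname{Trace}}

\title{Sharp criteria for uniform large deviations and for the asymptotics
of invariant measures of random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
For small-noise stochastic differential equations with merely continuous
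coefficients, we characterize when the uniform large deviation principle (ULDP)
holds, with compact level sets, in a form that survives negligible perturbations
of the equation. The criterion consists of a first-order Lyapunov inequality and
a deterministic tracking property. We then study the Freidlin--Wentzell theorem
on invariant measures without its hypothesis of finitely many equivalence
classes. For dissipative elliptic systems, the invariant measures always satisfy
a large deviation principle in dimensions one and two, and in dimension three if
the drift is $C^{1,1}$. The same holds for scalar second-order equations, whose
noise is degenerate. These thresholds are sharp: for every $d\ge3$ and $\alpha<1$
there is a $C^{d-2,\alpha}$ drift with additive noise for which the principle fails.

\medskip
\noindent{\bf Keywords:} Uniform large deviations; Lyapunov conditions;
invariant measure; Aubry set; degenerate noise.

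\noindent{\bf AMS Subject Classification:} 60F10; 60H10; 37A50; 37J51.

\section{Introduction}

Let $b:\RR^d\to\RR^d$ and $\sigma:\RR^d\to\RR^{d\times m}$ be continuous, and let
$B$ be an $m$-dimensional Brownian motion. We study the perturbation
\begin{equation}\label{sde}
dX^\eps(t)=b(X^\eps(t))\,dt+\sqrt\eps\,\sigma(X^\eps(t))\,dB(t),\qquad X^\eps(0)=x,
\end{equation}
of the system $\dot x=b(x)$. The theory of Freidlin and Wentzell \cite{FW} has two
parts. The first is a large deviation principle for paths that is uniform in $x$
(ULDP). The second derives from it a large deviation principle (LDP) for the
invariant measures $\mu^\eps$. We ask which hypotheses each part really needs.

Our starting point is the work of Jiang, Wang, Zhai and Zhang \cite{JWZZ}. Their
main result, \cite[Theorem 2.1]{JWZZ}, gives the ULDP under two conditions.

\smallskip
\noindent$({\bf M})$. For each $R$ there is $L_R$ such that, for $|x|,|y|\le R$,
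\[
2\langle x-y,b(x)-b(y)\rangle+\|\sigma(x)-\sigma(y)\|^2\le L_R|x-y|^2 .
\]
$({\bf L}_0)$. There are a $C^2$ function $V\ge0$ tending to infinity and positive
constants $\theta,\theta',C$ with
\[
\langle b,\nabla V\rangle+\theta'\Tr(\sigma^*\nabla^2V\sigma)
+\theta\frac{|\sigma^*\nabla V|^2}{V}\le C(1+V),\qquad
\Tr(\sigma^*\nabla^2V\sigma)\ge-C(1+V).
\]
Other sufficient conditions appear in \cite{BC,CL,DGL,WYZZ}. For locally Lipschitz
coefficients, Azencott \cite{Az} works with explosive paths, so in that class the
role of non-explosion of the controlled equation is classical. Chiarini and
Fischer \cite{CF} use uniqueness for the controlled equation together with strong
well-posedness of \eqref{sde}, and Feng and Kurtz \cite{FK} use comparison
principles.

For invariant measures, \cite[Chapter 6]{FW} and \cite[Theorem 3.1]{JWZZ} assume
non-degenerate noise and

\smallskip
\noindent$({\bf F})$. All limit sets of $\dot x=b(x)$ lie in finitely many compact
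equivalence classes.

\smallskip
\noindent Puhalskii \cite{Pu} characterizes the rate function by balance equations
and allows a locally finite set of equilibria. The recent work of Gao and Han
\cite{GH} concerns finitely many equilibria. Without $({\bf F})$, it is shown in
\cite{JWZZ} that limiting measures avoid repellers and certain saddle chains, but
no LDP is obtained.

Our results are as follows.

$\bullet$ {\it A necessary and sufficient condition for the ULDP} (Theorem
\ref{main}). Delete both trace terms from $({\bf L}_0)$. The remaining
first-order inequality has a solution if and only if the rate functions have
compact level sets on compacts. In that case the ULDP holds for all approximate
solutions of \eqref{sde} if and only if every path of finite action can be tracked
by a feedback. Only continuity of $b$ and $\sigma$ is assumed, and solutions of
\eqref{sde} may be non-unique or explode. In particular, under $({\bf M})$ the
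first-order inequality is equivalent to the conclusion of \cite[Theorem 2.1]{JWZZ}.

$\bullet$ {\it The Freidlin--Wentzell theorem without $({\bf F})$} (Theorems
\ref{inv} and \ref{dim}). We replace $({\bf F})$ by the condition that the space of
classes has zero length. The rate function is then the limit of the
Freidlin--Wentzell graph formulas. For dissipative elliptic systems the condition
is automatic if $d\le2$, or if $d=3$ and $b\in C^{1,1}_{\rm loc}$. It is also
automatic for dissipative scalar second-order equations, such as the stochastic
van der Pol equation.

$\bullet$ {\it A counterexample} (Theorem \ref{counter}). For every $d\ge3$ and
$\alpha<1$ we construct a dissipative $C^{d-2,\alpha}$ drift, with additive noise,
whose invariant measures satisfy no LDP. So the dimension bound above is optimal,
and so is the smoothness threshold in dimension three.

\smallskip
Several ideas are borrowed. The converse Lyapunov argument is in the spirit of
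\cite{AS}, and sampled strategies come from \cite{KS}. The balance equations are
those of \cite{Pu}; we extend them, and the uniqueness of their solution, to
classes that may accumulate and be uncountable. The zero-length condition and the
methods for verifying it come from Mather and from Fathi, Figalli and Rifford
\cite{FFR}; it is used for a different selection problem in \cite{NYZ}. The
counterexample builds on Whitney's function \cite{Wh}, whose relevance to Aubry
sets was shown in \cite{Ma}, and on self-similar tubes like those of \cite{Wu}.
Non-convergence of vanishing viscosity is known for mechanical Hamiltonians (see
\cite{MNT} and the work of Liu, Tran and Yu discussed in \cite{GH}). Those examples
concern eigenfunctions and not invariant measures of \eqref{sde}.

Section 2 treats the ULDP and Section 3 the invariant measures. Section 4 contains
applications and the counterexample.

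\section{Uniform large deviation principles}

Let $\bC_T=C([0,T];\RR^d)$, with uniform metric $\rho$, and
$\BB_R=\{x:|x|\le R\}$. The energy of a control $h\in L^2$ is
$E_t(h)=\frac12\int_0^t|h|^2ds$. The skeleton equation is
\begin{equation}\label{sk}
\dot\varphi=b(\varphi)+\sigma(\varphi)h .
\end{equation}
For $\varphi\in\bC_T$ let $I(\varphi)$ be the infimum of $E_T(h)$ over the controls
for which $\varphi$ solves \eqref{sk}. Put
$\Phi_x(s)=\{\varphi:\varphi(0)=x,\ I(\varphi)\le s\}$. The level sets are
{\it compact on compacts} if $\bigcup_{x\in K}\Phi_x(s)$ is compact for all compact
$K$ and all $s<\infty$. A path that explodes by time $T$ is regarded as being at
infinite distance from every element of $\bC_T$.

\begin{definition}
A family $\{X^{\eps,x}\}$ satisfies the {\it ULDP} on $[0,T]$ if, for every compact
$K$ and all $\delta,s_0>0$, the following hold for small $\eps$, uniformly in
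$x\in K$, $\varphi\in\Phi_x(s_0)$ and $s\in[0,s_0]$:
\[
\PP\big(\rho(X^{\eps,x},\varphi)<\delta\big)\ge e^{-(I(\varphi)+\delta)/\eps},\qquad
\PP\big(\dist(X^{\eps,x},\Phi_x(s))\ge\delta\big)\le e^{-(s-\delta)/\eps}.
\]
\end{definition}

\begin{definition}
For each $\eps$ and $x$, let $X=X^{\eps,x}$ be a continuous adapted process starting
at $x$, defined up to explosion on a filtered space carrying a Brownian motion $B$.
Put $\tau_R=\inf\{t:|X(t)|\ge R\}$ and
\[
\mathsf r(t)=X(t)-x-\int_0^tb(X)\,ds-\sqrt\eps\int_0^t\sigma(X)\,dB .
\]
The family is an {\it approximate solution} on $[0,T]$ if, for all $R,\eta>0$ and
compact $K$,
\[
\lim_{\eps\to0}\eps\log\sup_{x\in K}
\PP\Big(\sup_{t\le T\wedge\tau_R}|\mathsf r(t)|>\eta\Big)=-\infty .
\]
\end{definition}

Weak solutions of \eqref{sde} exist up to explosion \cite[Chapter IV]{IW}, and any
choice of them is an approximate solution. So are solutions of equations whose
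coefficients tend to $b,\sigma$ locally uniformly as $\eps\to0$.

\subsection{The main result on ULDP}

For a path $\psi$ and a control $h$, set
\[
e_t(x,\psi,h)=\sup_{r\le t}\Big|\psi(r)-x-\int_0^r\big(b(\psi)+\sigma(\psi)h\big)ds\Big| .
\]
A {\it strategy} consists of a grid $t_k=kT/N$ and bounded Borel maps $g_k$. It
assigns to $\psi$ the control $h^\psi=g_k(\psi(t_0),\dots,\psi(t_k))$ on
$[t_k,t_{k+1})$.

\begin{definition}\label{track}
A path $\varphi\in\bC_T$ with $I(\varphi)<\infty$ is {\it trackable} if for each
$\delta>0$ there are a strategy and $\eta>0$ such that, for all $t\le T$ and
$\psi\in\bC_t$,
\[
e_t(\varphi(0),\psi,h^\psi)\le\eta\quad\Longrightarrow\quad
\sup_{[0,t]}|\psi-\varphi|<\delta\ \text{ and }\ E_t(h^\psi)<I(\varphi)+\delta .
\]
\end{definition}

By stopping at the first exit time, it suffices to check this for paths with
$\sup_{[0,t]}|\psi-\varphi|\le\delta$.

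We call \eqref{sde} a {\it chain of order $k$} if $x=(x_1,\dots,x_k)\in(\RR^n)^k$ and
\[
dx_i=x_{i+1}\,dt\quad(i<k),\qquad dx_k=f(x)\,dt+\sqrt\eps\,g(x)\,dB,
\]
with $gg^*$ invertible everywhere. We write $g^+=g^*(gg^*)^{-1}$. Chains of order
one are the elliptic equations, and chains of order two are equations of Langevin
type.

\begin{thm}\label{main}
Let $b$ and $\sigma$ be continuous.

{\rm(i)} The following are equivalent.
\begin{itemize}
\item[\rm(a)] For every $T$, the level sets are compact on compacts.
\item[\rm(b)] Every solution of \eqref{sk} on a bounded interval $[0,t)$, with
$h\in L^2(0,t)$, is bounded.
\item[\rm(c)] There are $\theta,C>0$ and a $C^1$ function $U\ge1$ tending to
infinity such that
\begin{equation}\label{L1}
\langle b,\nabla U\rangle+\theta\,\frac{|\sigma^*\nabla U|^2}{U}\le CU .
\end{equation}
\end{itemize}
In {\rm(c)} one can always take $U\in C^\infty$, $\theta=\frac12$ and $C=1$.

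{\rm(ii)} Suppose these conditions hold, and fix $T$. Every approximate solution
satisfies the ULDP on $[0,T]$ if and only if every $\varphi\in\bC_T$ with
$I(\varphi)<\infty$ is trackable.

{\rm(iii)} All paths of finite action are trackable if solutions of \eqref{sk} are
unique for each initial point and control, or if \eqref{sde} is a chain.
\end{thm}

Under $({\bf M})$, the difference $z$ of two solutions of \eqref{sk} satisfies
$\frac d{dt}|z|^2\le(L_R+|h|^2)|z|^2$, so uniqueness holds. This gives:

\begin{cor}\label{cor}
Suppose that $({\bf M})$ holds or that \eqref{sde} is a chain. Then the solutions of
\eqref{sde} satisfy the ULDP for every $T$, with level sets compact on compacts, if
and only if \eqref{L1} holds for some $U,\theta,C$ as in {\rm(c)}.
\end{cor}

\begin{rmk}
Condition $({\bf L}_0)$ implies \eqref{L1} with $U=1+V$, so the corollary contains
\cite[Theorem 2.1]{JWZZ}. The improvement is strict. For $d=2$, $b=0$ and
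$\sigma(x)=|x|^2(-x_2,x_1)^*$, inequality \eqref{L1} holds with $U=1+|x|^2$. But
$d|X^\eps|^2=\eps|X^\eps|^6dt$, so the solution explodes whenever $x\ne0$, and
$({\bf L}_0)$ fails.

Trackability cannot be omitted. For $d=1$, $b=0$ and $\sigma=|x|^{1/2}$, the path
$t^2$ has finite action, while $X^{\eps,0}\equiv0$. Its necessity in (ii) refers to
all approximate solutions; we do not claim it for exact solutions alone.
\end{rmk}

\subsection{Auxiliary lemmas}

\begin{lem}\label{cpt}
Let $\psi_n\in\bC_{r_n}$, $r_n\le T$, be uniformly bounded, with
$\sup_nE_{r_n}(h_n)<\infty$ and $e_{r_n}(x_n,\psi_n,h_n)\to0$. After time $r_n$,
extend $\psi_n$ as a constant and $h_n$ by zero. Along a subsequence, $r_n\to r$,
$h_n\to h$ weakly and $\psi_n\to\psi$ uniformly. The limit $\psi$ solves \eqref{sk}
on $[0,r]$ with control $h$, and $E_r(h)\le\liminf E_{r_n}(h_n)$.
\end{lem}

\begin{proof}
Up to an error tending to zero, the $\psi_n$ are uniformly $\frac12$-H\"older. Apply
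the Arzel\`a--Ascoli theorem and weak compactness. The integral equation passes to
the limit because $b(\psi_n)$ and $\sigma(\psi_n)$ converge uniformly.
\end{proof}

\begin{lem}\label{bdd}
Assume {\rm(b)}. Given a compact $K$ and $s,T>0$, there are $R,\eta>0$ such that
$\sup_{[0,t]}|\psi|<R$ whenever $x\in K$, $t\le T$, $E_t(h)\le s$ and
$e_t(x,\psi,h)\le\eta$.
\end{lem}

\begin{proof}
Suppose there is an unbounded sequence of exact solutions with these data. For each
large integer $R$, stop them when they reach radius $R$. Lemma \ref{cpt} and a
diagonal argument give solutions with a common control that extend one another and
reach every radius. This contradicts (b). So the exact solutions stay in some
$\BB_{R-1}$. If paths with errors tending to zero reached radius $R$, then by Lemma
\ref{cpt} an exact solution would too.
\end{proof}

On the grid $t_k=kT/N$, let $\lfloor t\rfloor$ be the last grid point not exceeding
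$t$. Let $B^N$ be the polygonal interpolation of $B$, and $\xi^N=\sqrt\eps\,\dot B^N$.
Since $2E_T(\xi^N)/\eps$ is chi-square with $mN$ degrees of freedom, for fixed
$N,\delta,s_0$ and small $\eps$ we have
\begin{equation}\label{chi}
\PP\big(E_T(\xi^N)>s\big)\le e^{-(s-\delta)/\eps},\qquad 0\le s\le s_0 .
\end{equation}
We also use the bound $\PP(\sup|M|\ge a)\le2d\,e^{-a^2/(2dv)}$ for a continuous
martingale $M$ in $\RR^d$ with $M(0)=0$ and quadratic variation at most $v$.

\begin{lem}\label{poly}
Given $R,s,\eta,L>0$, there are $\kappa>0$ and $N_0$ with the following property. For
$N\ge N_0$, small $\eps$ and any continuous adapted $X$, the probability that
$E_T(\xi^N)\le s$,
\[
\sup_{t\le T\wedge\tau_R}|X(t)-X(\lfloor t\rfloor)|\le\kappa\quad\text{and}\quad
\sup_{t\le T\wedge\tau_R}\Big|\sqrt\eps\int_0^t\sigma(X)dB-\int_0^t\sigma(X)\xi^Ndr\Big|>\eta
\]
all hold is at most $e^{-L/\eps}$.
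\end{lem}

\begin{proof}
Let $\omega$ be the modulus of continuity of $\sigma$ on $\BB_R$, and
$D(r)=\sigma(X(r))-\sigma(X(\lfloor r\rfloor))$. The difference of the two integrals is
\[
\sqrt\eps\int_0^tD\,dB-\int_0^tD\xi^Ndr
+\sqrt\eps\,\sigma(X(\lfloor t\rfloor))\big(B(t)-B^N(t)\big).
\]
On the event in question, the first term agrees with a martingale of quadratic
variation at most $\eps T\omega(\kappa)^2$, and the second is at most
$\omega(\kappa)\sqrt{2sT}$. The third exceeds $\eta/3$ with probability at most
$CNe^{-cN\eta^2/\eps}$. Take $\kappa$ small and $N$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Proof of (i).} Lemmas \ref{cpt} and \ref{bdd} give (b)$\Rightarrow$(a). If a
solution $\varphi$ is unbounded on $[0,t)$, take $T=t/2$. The pieces
$\varphi(r+\cdot)\in\bC_T$, $0\le r<T$, start in a compact set, have bounded action,
and are not uniformly bounded. Hence (a)$\Rightarrow$(b). Under (c) we have
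$\frac d{dt}\log U(\varphi)\le C+|h|^2/(4\theta)$, which gives (b).

Now assume (b), and put $H(y,p)=\langle b(y),p\rangle+\frac12|\sigma^*(y)p|^2$. Fix
$r,s>0$. Take $R,\eta$ from Lemma \ref{bdd} for $K=\BB_{r+1}$, energy $s$ and $T=2s$.
Define
\[
u(y)=\inf\Big\{\frac t2+E_t(h)+\frac s\eta\int_0^t|v|\Big\},
\]
where the infimum is over $t\ge0$ and over solutions of
$\dot\psi=b(\psi)+\sigma(\psi)h+v$ with $\psi(0)\in K$ and $\psi(t)=y$. Then $u=0$ on
$K$, and $u\ge s$ outside $\BB_R$. Appending fast straight segments shows that $u$ is
Lipschitz. Appending a short piece with constant $h$ and $v=0$ gives
$\langle\nabla u,b+\sigma h\rangle\le\frac12+\frac12|h|^2$ at points of
differentiability. Thus $H(y,\nabla(u\wedge s))\le\frac12$ almost everywhere.

The function $H$ is continuous and convex in $p$, and $\nabla(u\wedge s)$ is bounded
with compact support. A fine mollification therefore yields a smooth $u_{r,s}\ge0$
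that vanishes on $\BB_r$, equals $s$ outside a compact set, and satisfies
$H(y,\nabla u_{r,s})\le1$. The locally finite sum
$\bar u=\sum_{n\ge1}2^{-n}u_{n,2^n}$ tends to infinity, and $H(y,\nabla\bar u)\le1$
by convexity. Then $U=e^{\bar u}$ satisfies \eqref{L1} with $\theta=\frac12$, $C=1$.

\medskip
\noindent{\bf Proof of (ii): the lower bound.} Assume trackability, and fix
$K,\delta,s_0$. The set $\bigcup_{x\in K}\Phi_x(s_0)$ is compact, and $I$ is lower
semicontinuous. So it suffices to treat the paths $\varphi$ with
\[
\rho(\varphi,\varphi_0)<\delta\wedge(\eta/3),\qquad I(\varphi)>I(\varphi_0)-\delta,
\]
where $\varphi_0$ is fixed and the strategy and $\eta$ are those of $\varphi_0$ and
$\delta$. Let $X=X^{\eps,\varphi(0)}$ and $R>\sup|\varphi_0|+\delta$. Let $h=h^X$
before $\tau_R$ and $h=0$ afterwards. Define
\[
\frac{d\QQ}{d\PP}=\exp\Big(\eps^{-1/2}\int_0^Th\,dB-\eps^{-1}E_T(h)\Big),\qquad
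\tilde B=B-\eps^{-1/2}\int_0^\cdot h\,ds .
\]
Under $\QQ$, the process $\tilde B$ is a Brownian motion. Let $\Omega_0$ be the event
on which $|\sqrt\eps\int_0^Th\,d\tilde B|\le\delta$, and on which both
$|\sqrt\eps\int_0^t\sigma(X)d\tilde B|$ and $|\mathsf r(t)|$ are at most $\eta/3$ for
$t\le T\wedge\tau_R$. Then $\QQ(\Omega_0)\to1$ uniformly in $\varphi$. For the
stochastic integrals this follows from Doob's inequality. For $\mathsf r$ it follows
from $\QQ(A)\le e^{C/\eps}\PP(A)^{1/2}$, which holds because $h$ is bounded.

On $\Omega_0$ we have $e_{T\wedge\tau_R}(\varphi_0(0),X,h)\le\eta$. Hence $\tau_R>T$,
$\rho(X,\varphi_0)<\delta$ and $E_T(h)<I(\varphi_0)+\delta$. Since
$d\PP/d\QQ=\exp(-\eps^{-1/2}\int h\,d\tilde B-\eps^{-1}E_T(h))$, we get
\[
\PP\big(\rho(X,\varphi)<2\delta\big)\ge\tfrac12e^{-(I(\varphi)+3\delta)/\eps}.
\]

\noindent{\bf The upper bound.} Take $R,\eta$ from Lemma \ref{bdd} for $K,s_0,T$. We
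claim that, after $\eta$ is decreased, for $x\in K$ and $s\le s_0$,
\begin{equation}\label{near}
E_T(h)\le s-\delta,\quad e_T(x,\psi,h)\le\eta\quad\Longrightarrow\quad
\dist(\psi,\Phi_x(s))<\delta .
\end{equation}
Otherwise there are counterexamples $(x_n,s_n,\psi_n)$ with errors tending to zero. By
Lemma \ref{cpt} we may assume $\psi_n\to\varphi$, $x_n\to\varphi(0)$ and
$I(\varphi)\le\lim s_n-\delta$. Take the strategy of $\varphi$ and $\delta/2$. Solve
\eqref{sk} from $x_n$ with this strategy, one grid interval at a time. The solution
$\varphi_n$ has error $|x_n-\varphi(0)|$ relative to $\varphi(0)$. So for large $n$ it
lies in $\Phi_{x_n}(s_n)$ and within $\delta/2$ of $\varphi$, a contradiction.

Apply Lemma \ref{poly} with $R$, $s_0$, $\eta/2$ and $L=s_0+1$. For large $N$, the
definition of an approximate solution and the martingale bound show that
$\sup_{t\le T\wedge\tau_R}|X(t)-X(\lfloor t\rfloor)|>\kappa$ has probability at most
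$e^{-L/\eps}$. So outside an event of probability $3e^{-L/\eps}$, the inequality
$E_T(\xi^N)\le s-\delta$ implies $e_{T\wedge\tau_R}(x,X,\xi^N)\le\eta$. In that case
$\tau_R>T$ and \eqref{near} applies. By \eqref{chi},
$\PP(\dist(X,\Phi_x(s))\ge\delta)\le e^{-(s-3\delta)/\eps}$. As $\delta$ is arbitrary,
the ULDP follows.

\medskip
\noindent{\bf Necessity of trackability.} Suppose $\varphi$ fails Definition
\ref{track} for some $\delta\in(0,1)$, and put $x=\varphi(0)$. Fix an integer
$j>I(\varphi)+\sup|\varphi|+2$. Let $b_j,\sigma_j$ be $b,\sigma$ composed with the
projection onto $\BB_j$. For $\alpha\in(0,1)$ and $\Delta=T/N$, set
\[
\mathcal H=\{h\in\alpha\ZZ^m:|h|^2\le2j/\Delta\},\qquad
\mathcal Y=x+\frac{\alpha\Delta}{4\sqrt d}\,\ZZ^d .
\]
Every point of $\RR^d$ is within $\alpha\Delta/8$ of $\mathcal Y$.

Consider the following game, starting at $y_0=x$. In round $k=0,\dots,N-1$, player I
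chooses $h_k\in\mathcal H$. Then player II chooses $y_{k+1}\in\mathcal Y$ with
\begin{equation}\label{legal}
\big|y_{k+1}-y_k-\Delta\big(b_j(y_k)+\sigma_j(y_k)h_k\big)\big|\le\alpha\Delta(1+|h_k|).
\end{equation}
Player I wins if $|y_k-\varphi(t_k)|\le\delta/2$ for all $k\le N$ and
$\frac\Delta2\sum|h_k|^2\le I(\varphi)+\delta/2$. Legal moves always exist, and every
step has length at most $C_j\sqrt\Delta$. The game is finite, so one of the players
has a winning strategy.

For large $N$, this cannot be player I. Indeed, feed his winning strategy with
$y_0=x$ and the points $y_k\in\mathcal Y$ nearest to $\psi(t_k)$, and use the control
$0$ after an illegal move. Suppose that $\psi$ stays within $\delta$ of $\varphi$ and
has error at most $\alpha\Delta/8$. Then $|\psi-y_k|\le C_j\sqrt\Delta$ on
$[t_k,t_{k+1}]$. For large $N$, the coefficients $b_j,\sigma_j$ at $\psi$ and at $y_k$
therefore differ by at most $\alpha/2$. The errors and roundings at the two endpoints
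contribute at most $\alpha\Delta/2$, so \eqref{legal} holds in each round. Hence
$|\psi-\varphi|<\delta$ and the energy is at most $I(\varphi)+\delta/2$. This
contradicts the choice of $\delta$.

We now let player II's winning strategy play against the noise. Round the value of
$\xi^N$ on $(t_k,t_{k+1})$ to $\alpha\ZZ^m$, coordinatewise towards zero. Let $h_k$ be
the result if it lies in $\mathcal H$, and $0$ otherwise. Let $y_{k+1}$ be the reply of
player II. The polygon $X$ with $X(0)=x$ and $X(t_{k+1})=y_k$ is adapted. For large
$N$, the inequality $\rho(X,\varphi)<\delta/4$ implies
$|y_k-\varphi(t_k)|\le\delta/2$ for all $k$. Since player II wins, it then implies
$E_T(\xi^N)>I(\varphi)+\delta/2$. By \eqref{chi}, for small $\eps$,
\begin{equation}\label{viol}
\PP\big(\rho(X,\varphi)<\delta/4\big)\le e^{-(I(\varphi)+\delta/4)/\eps}.
\end{equation}
On $\{E_T(\xi^N)\le j\}$ each $h_k$ is within $\alpha\sqrt m$ of $\xi^N$. Summing
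\eqref{legal} gives $e_{T\wedge\tau_j}(x,X,\xi^N)\le C_j\alpha+o(1)$ as $N\to\infty$.
Choose $\alpha$, and then $N$, to make this at most $1/(2j)$. Lemma \ref{poly}, with
$R=s=L=j$ and $\eta=1/(2j)$, and \eqref{chi} now give, for small $\eps$,
\[
\PP\Big(\sup_{t\le T\wedge\tau_j}|\mathsf r(t)|>1/j\Big)\le e^{-(j-1)/\eps}.
\]
Choose $\eps_j\downarrow0$ for which this and \eqref{viol} hold. Use the $j$th process
as $X^{\eps_j,x}$, and weak solutions for all other values of the parameters. This is
an approximate solution, and by \eqref{viol} it violates the lower bound.

\medskip
\noindent{\bf Proof of (iii).} In both cases there are continuous maps $A_0,A_1$ and
$u\in L^2$ with two properties. First, on each initial interval, $\varphi$ is the only
solution $\psi$ of \eqref{sk} from $\varphi(0)$ with control $A_0(\psi)+A_1(\psi)u$.
Second, along $\varphi$ this control has energy $I(\varphi)$. In the case of
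uniqueness, take $A_0=0$, $A_1={\rm Id}$ and an optimal control $u$. For a chain,
$\varphi=(q,\dots,q^{(k-1)})$, and we take $A_0=-g^+f$, $A_1=g^+$ and $u=q^{(k)}$.

Given $\delta$, modify $A_0,A_1$ outside $\BB_{\sup|\varphi|+\delta}$ so that they are
bounded. On $[t_i,t_{i+1})$ use the control $A_0(\psi(t_i))+A_1(\psi(t_i))\bar u_i$,
where $\bar u_i$ is the mean of $u$ on that interval. Suppose that for every $N$ this
strategy fails with $\eta=1/N$. By Lemma \ref{cpt}, a subsequence of the offending
paths converges uniformly to some $\psi$ on an interval $[0,r]$. Their controls
converge strongly in $L^2$ to $A_0(\psi)+A_1(\psi)u$. Thus $\psi=\varphi$ on $[0,r]$,
and the energies converge to a number at most $I(\varphi)$. This is a contradiction.
\qed

\section{Large deviations of invariant measures}

Let $c_t(x,y)$ be the least action of a path from $x$ to $y$ in time $t$. We work
under the following hypotheses.

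\begin{ass}\label{a1}
For small $\eps$, the solutions of \eqref{sde} form a non-explosive Markov process
with an invariant probability measure $\mu^\eps$. The family $\{\mu^\eps\}$ is
exponentially tight.
\end{ass}

\begin{ass}\label{a2}
For every $T$ the ULDP holds, with level sets compact on compacts. The function $c_1$
is finite and continuous.
\end{ass}

Exponential tightness is necessary for an LDP with compact level sets. Define
\[
\VV(x,y)=\inf_{t\ge1}c_t(x,y),\qquad \cA=\{x:\VV(x,x)=0\},\qquad
\mathsf d(a,a')=\VV(a,a')+\VV(a',a).
\]
The function $\VV$ satisfies the triangle inequality. At a point of the {\it Aubry
set} $\cA$ there are arbitrarily long loops of arbitrarily small action. So if $x$ or
$y$ lies in $\cA$, then $\VV(x,y)$ equals both $\liminf_{t\to\infty}c_t(x,y)$ and the
usual quasipotential $\inf_{t>0}c_t(x,y)$. On $\cA$, the function $\mathsf d$ is a
pseudometric, and points at distance zero form the {\it classes}.

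\begin{ass}\label{a3}
The space $(\cA,\mathsf d)$ has zero one-dimensional Hausdorff measure.
\end{ass}

\subsection{The main results on invariant measures}

For $w:\cA\to[0,\infty)$ and $A,A'\subset\cA$, put
$m_w(A,A')=\inf\{w(a)+\VV(a,a'):a\in A,\ a'\in A'\}$. We call $w$ {\it balanced} if
it has compact level sets, $\min w=0$, $w(a')\le w(a)+\VV(a,a')$ on $\cA$, and
\begin{equation}\label{bal}
m_w(A,A')=m_w(A',A)
\end{equation}
for every partition of $\cA$ into two nonempty closed sets.

For a finite set $F\subset\cA$ and $i\in F$, let $G(i)$ be the set of acyclic graphs
on $F$ in which one arrow leaves each vertex except $i$, and none leaves $i$. The
Freidlin--Wentzell formula is
\[
v_F(i)=\min_{g\in G(i)}\sum_{(k\to l)\in g}\VV(k,l),\qquad
W_F(y)=\min_{i\in F}\big[v_F(i)+\VV(i,y)\big]-\min_Fv_F .
\]

\begin{thm}\label{inv}
Suppose that Assumptions \ref{a1}--\ref{a3} hold.

{\rm(i)} There is exactly one balanced function $w$. The measures $\mu^\eps$ satisfy
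the LDP with speed $1/\eps$ and with the continuous good rate function
\[
W(y)=\min_{a\in\cA}\big[w(a)+\VV(a,y)\big].
\]

{\rm(ii)} If $\cA$ is compact and finite sets $F_n\subset\cA$ converge to $\cA$ in the
Hausdorff metric, then $W_{F_n}\to W$ locally uniformly.

{\rm(iii)} If $W(x)=0$ and $\VV(x,y)=0$, then $\VV(y,x)=0$. Thus limiting measures are
supported on stable classes.
\end{thm}

To verify the assumptions we use a dissipativity condition.

\smallskip
\noindent$({\bf L})$. There are a $C^2$ function $U\ge1$ tending to infinity and
constants $\theta,\gamma,R,\eps_0>0$ such that, for $|x|\ge R$ and $0<\eps\le\eps_0$,
\[
\langle b,\nabla U\rangle+\frac\eps2\Tr(\sigma^*\nabla^2U\sigma)
+\theta\frac{|\sigma^*\nabla U|^2}U\le-\gamma .
\]
This is stronger than condition $({\bf A}_3)$ of \cite{JWZZ}, which lacks the third
term. That term is what yields exponential tightness.

\begin{thm}\label{dim}
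Assume $({\bf L})$. Let \eqref{sde} be elliptic and satisfy $({\bf M})$, or be a chain
with locally Lipschitz coefficients. Then $\cA$ is compact, and Assumptions \ref{a1}
and \ref{a2} hold for any choice of invariant measures. Assumption \ref{a3}, and
hence Theorem \ref{inv}, holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] there are at most countably many classes;
\item[\rm(b)] $d\le2$;
\item[\rm(c)] the noise is elliptic, $d=3$ and $b\in C^{1,1}_{\rm loc}$;
\item[\rm(d)] the noise is elliptic, $d\ge3$, $b\in C^{d-2,1}_{\rm loc}$, and every
class contains a zero of $b$.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem \ref{counter} shows that (b) fails for $d\ge3$. It also shows that the
H\"older exponent $1$ in (c) and (d) cannot be lowered. We do not decide whether the
LDP always holds for $C^\infty$ coefficients when $d\ge4$. By Theorem \ref{inv}, a
smooth counterexample must violate Assumption \ref{a3}. Whether that can happen is a
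form of Mather's problem, discussed in \cite{FFR}.
\end{rmk}

\subsection{Proof of Theorem \ref{inv}}

Every sequence $\eps_n\to0$ has a subsequence along which $\mu^\eps$ satisfies an LDP
with some good rate function $W$ \cite[Lemma 4.1.23]{DZ}. Fix such a subsequence, and
let $X$ be the stationary process. The next three lemmas do not use Assumption
\ref{a3}.

\begin{lem}\label{pair}
For $t\ge1$, the pair $(X(0),X(t))$ satisfies the LDP with good rate function
$W(x)+c_t(x,y)$, and
\begin{equation}\label{LO}
W(y)=\min_x\big[W(x)+c_t(x,y)\big].
\end{equation}
The functions $W$ and $\VV$ are finite and continuous, and $W(y)\le W(x)+c_t(x,y)$ for
all $t>0$.
\end{lem}

\begin{proof}
Let $c_0(x,y)$ be $0$ if $x=y$ and $\infty$ otherwise. By compactness of the level
sets, $c_t$ is lower semicontinuous. It is upper semicontinuous in $x$, since
$c_t(x,y)=\inf_z[c_1(x,z)+c_{t-1}(z,y)]$. Condition on $X(0)$ and apply the ULDP. The
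two semicontinuity properties give matching upper and lower bounds, with exponent
$W(x)+c_t(x,y)$, for products of shrinking balls about $x$ and $y$. The pairs are
exponentially tight, so the LDP follows \cite[Theorem 4.1.11, Lemma 1.2.18]{DZ}.
Projection on the second coordinate gives \eqref{LO}.

By \eqref{LO} with $t=1$, the function $W$ is finite and upper semicontinuous, hence
continuous. Writing $W(x)=W(x')+c_1(x',x)$ and applying \eqref{LO} at time $1+t$ gives
the inequality for all $t>0$. Finally, with $\VV_0=\inf_{t\ge0}c_t$,
\[
\VV(x,y)=\inf_z\big[c_1(x,z)+\VV_0(z,y)\big]=\inf_z\big[\VV_0(x,z)+c_1(z,y)\big].
\]
For $x,y$ in a compact set, nearly optimal points $z$ lie in a fixed level set of $W$.
Uniform continuity of $c_1$ on compact sets then gives continuity of $\VV$.
\end{proof}

\begin{lem}\label{long}
{\rm(1)} Given $s,\kappa>0$, the following holds for all large $t$. If
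$W(x)+c_t(x,y)\le s$, there is $p\in\cA$ with $W(p)\le s$ and
$c_t(x,y)\ge\VV(x,p)+\VV(p,y)-\kappa$.

{\rm(2)} For each $x$ there are $q,q'\in\cA$ with $W(x)=W(q)+\VV(q,x)$ and
$\VV(x,q')=0$.
\end{lem}

\begin{proof}
An optimal path from $x$ to $y$ stays in the compact set $K=\{W\le s\}$. Let $x_k$ be
its position at the integer time $k$. Given $r>0$, choose $n$ so that among any $n+1$
points of $K$ two are within distance $r$. For large $t$, some block of $n$ unit steps
inside $[1,t-1]$ has action at most $r$. Thus $|x_k-x_l|\le r$ and $\VV(x_k,x_l)\le r$
for some $1\le k<l\le t-1$. Since $\VV$ is continuous and $K$ is compact, the distance
from $x_k$ to $\cA\cap K$ tends to zero with $r$. Now
$c_t(x,y)\ge\VV(x,x_k)+\VV(x_k,y)$ gives (1).

To obtain $q$, apply (1) to the minimizers in \eqref{LO} for $W(x)$. To obtain $q'$,
apply it to an uncontrolled orbit from $x$. In both cases let $\kappa\to0$ and use
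compactness.
\end{proof}

\begin{lem}\label{balanced}
The restriction of $W$ to $\cA$ is balanced.
\end{lem}

\begin{proof}
By Lemmas \ref{pair} and \ref{long}, only \eqref{bal} remains to be proved. Put
$\alpha=m_W(A,A')$, and suppose that $m_W(A',A)=\alpha+3\gamma$ with $\gamma>0$. Let
$g(y)=\inf_{a\in A}\VV(y,a)$. This function is continuous, because nearly optimal
points $a$ lie, locally uniformly in $y$, in a level set of $W$. For $p\in A'$ we have
$W(p)+g(p)\ge\alpha+3\gamma$ and $g(p)\le\VV(p,y)+g(y)$. Hence
\begin{equation}\label{star}
W(p)+\VV(p,y)\ge\alpha+2\gamma\qquad\text{if }p\in A'\text{ and }g(y)\le\gamma .
\end{equation}
Choose $a\in A$, $a'\in A'$ and $t\ge1$ with $W(a)+c_t(a,a')<\alpha+\gamma/4$. We may
take $t$ so large that Lemma \ref{long}(1) applies with $s=\alpha+\gamma$ and
$\kappa=\gamma/2$. By stationarity,
\begin{equation}\label{flux}
\PP\big(g(X(0))<\gamma\le g(X(t))\big)=\PP\big(g(X(t))<\gamma\le g(X(0))\big).
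\end{equation}
We have $g(a)=0$ and $g(a')\ge\alpha+3\gamma-W(a')>\gamma$. By Lemma \ref{pair}, the
left side of \eqref{flux} is at least $e^{-(\alpha+\gamma/4)/\eps}$ for small $\eps$.

For the right side, let $g(y)\le\gamma\le g(x)$ and $W(x)+c_t(x,y)\le\alpha+\gamma$.
Take $p,q,q'$ from Lemma \ref{long}. The quantity $W(x)+c_t(x,y)$ is at least
$W(q)+\VV(q,y)$, and at least $W(p)+\VV(p,y)-\gamma/2$. So \eqref{star} forces
$p,q\in A$. Also $q'\in A'$, since $g(x)>0$. Therefore
\[
W(x)=W(q)+\VV(q,x)\ge W(q)+\VV(q,q')\ge\alpha,\qquad
c_t(x,y)\ge g(x)-\gamma/2\ge\gamma/2 .
\]
The right side of \eqref{flux} is thus at most $e^{-(\alpha+\gamma/2-o(1))/\eps}$, a
contradiction. Exchanging $A$ and $A'$ completes the proof.
\end{proof}

\noindent{\bf Proof of (i).} Let $w,w'$ be balanced, and put $f=w-w'$. Then
$|f(a)-f(a')|\le\mathsf d(a,a')$. So $f$ is continuous and, by Assumption \ref{a3},
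$f(\cA)$ is a Lebesgue null set. If $f$ is not constant, choose $t\notin f(\cA)$
between two of its values. The sets $A=\{f<t\}$ and $A'=\{f>t\}$ form a closed
partition. The infimum $m_{w'}(A,A')$ is attained, because both arguments of a
minimizing sequence stay in a level set of $w'$. Hence
\[
m_w(A,A')<t+m_{w'}(A,A')=t+m_{w'}(A',A)\le m_w(A',A),
\]
contrary to \eqref{bal}. So $f$ is constant, and $f=0$ by the normalization. By Lemmas
\ref{long}(2) and \ref{balanced}, all subsequential rate functions equal the stated
$W$. This proves the LDP.

\medskip
\noindent{\bf Proof of (ii).} Consider the Markov chain on $F$ with jump rates
$e^{-\VV(k,l)/\eps}$. By the Markov chain tree formula \cite[Chapter 6, Lemma 3.1]{FW},
its stationary weight at $i$ is $\exp(-(v_F(i)-\min v_F+o(1))/\eps)$. Equality of the
fluxes across a cut gives \eqref{bal} for $v_F$ and every partition of $F$. Cuts with
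one side a single point give $v_F(l)\le v_F(k)+\VV(k,l)$. So $W_F=v_F-\min v_F$ on $F$.

The functions $W_{F_n}$ are locally bounded and equicontinuous. Let $W'$ be a limit
point. Then $W'(y)=\min_{a\in\cA}[W'(a)+\VV(a,y)]$ and $\min_\cA W'=0$. The two parts of
a closed partition of $\cA$ are a positive distance apart, so each is the Hausdorff
limit of its intersections with $F_n$. Thus \eqref{bal} passes to the limit, and $W'=W$
by (i).

\medskip
\noindent{\bf Proof of (iii).} By Lemma \ref{long}(2) there are $q,q'\in\cA$ with
$W(q)=\VV(q,x)=\VV(y,q')=0$. Then $\VV(q,q')=0$, and it suffices to show
$\VV(q',q)=0$. The function $g=\VV(\cdot,q)$ is $\mathsf d$-Lipschitz on $\cA$. If
$g(q')>0$, choose $t\in(0,g(q'))\setminus g(\cA)$, and split $\cA$ into $A=\{g<t\}$ and
$A'=\{g>t\}$. Then $m_w(A',A)=m_w(A,A')=0$. So $\VV(a',a)=0$ for some $a'\in A'$ and
$a\in A$. This gives $g(a')\le g(a)$, which is impossible. \qed

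\subsection{Proof of Theorem \ref{dim}}

We use two known results, in the form given in \cite[Section 2 and Appendix A]{FFR}.

\smallskip
\noindent{\it Ferry's lemma.} If $\mathsf d$ is a pseudometric on $E\subset\RR^n$ with
$\mathsf d(x,y)\le C|x-y|^p$ and $p>1$, then $(E,\mathsf d)$ has zero Hausdorff measure
in dimension $n/p$.

\smallskip
\noindent{\it The Morse--Norton lemma.} Given $k$, every $Z\subset\RR^d$ is a countable
union of sets $Z_i$, each contained in a $C^1$-embedded compact disk $D_i$, with the
following property. If $f\in C^{k,1}$ vanishes on $Z$, then there are constants $M_i$
with $|f(y)|\le M_i|y-a|^{k+1}$ for $a\in Z_i$ and $y\in D_i$.

\medskip
\noindent{\bf Assumption \ref{a1}.} Condition $({\bf M})$ holds in both settings. With
$({\bf L})$ it gives a non-explosive Feller process that has invariant measures
\cite{Kh}. Let $\cL^\eps$ be the generator, and let $p=2\theta/\eps\ge1$. Then
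\[
\cL^\eps U^p\le pU^{p-1}\Big(\cL^\eps U+\theta\frac{|\sigma^*\nabla U|^2}U\Big)
\le-p\gamma U^{p-1}+pC^p .
\]
Dynkin's formula bounds the limsup of the time averages of the expectation of
$U^{p-1}\wedge n$ by $C^p/\gamma$, from any initial point. Integrating against an
invariant measure and letting $n\to\infty$ gives $\int U^{p-1}d\mu^\eps\le C^p/\gamma$.
Hence $\limsup\eps\log\mu^\eps(U\ge r)\le2\theta\log(C/r)$, which is exponential
tightness.

\medskip
\noindent{\bf Assumption \ref{a2}.} Letting $\eps\to0$ in $({\bf L})$ gives \eqref{L1},
so Corollary \ref{cor} applies. For a chain of order $k$, the action of
$\varphi=(q,\dots,q^{(k-1)})$ is $\frac12\int|g^+(\varphi)(q^{(k)}-f(\varphi))|^2$. Any
endpoint data are attained by a polynomial $q$, so $c_1$ is finite. Small changes of
the endpoints are achieved by adding a small polynomial of degree $2k-1$ to $q$. So
$c_1$ is upper semicontinuous. It is also lower semicontinuous, by compactness of the
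level sets.

\medskip
\noindent{\bf Compactness of $\cA$.} Put $u=2\theta\log U$. Outside $\BB_R$, solutions
of \eqref{sk} satisfy $\frac d{dt}u(\varphi)\le\frac12|h|^2-2\theta\gamma/U(\varphi)$.
Suppose $u(x)>\max_{\BB_R}u+1$. A loop at $x$ of action less than $1$ cannot visit
$\BB_R$, and so it stays in $\{u\le u(x)+1\}$. If its duration is at least $1$, its
action is bounded below by a positive number depending only on $x$. Thus $x\notin\cA$.

\medskip
\noindent{\bf A quadratic bound.} Let $\Psi_t$ be the flow of $b$. For $x,x'$ in a
compact set,
\begin{equation}\label{quad}
c_1(x',\Psi_1x)\le C|x-x'|^2 .
\end{equation}
If $f$ is locally Lipschitz, add to the orbit of $x$ the polynomial that moves its
initial point to $x'$ and fixes its endpoint. The required control is $O(|x-x'|)$. In
the elliptic case, $({\bf M})$ gives $\langle y-y',b(y)-b(y')\rangle\le L|y-y'|^2$ on a
large ball. Solve
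\[
\dot\psi=b(\psi)-\Big(L+\frac1{1-t}\Big)(\psi-\Psi_tx),\qquad\psi(0)=x' .
\]
Then $|\psi-\Psi_tx|\le(1-t)|x-x'|$, so the control is again $O(|x-x'|)$.

Let $a\in\cA$ and $t\ge1$. By Lemmas \ref{cpt} and \ref{bdd}, long loops at $a$ whose
actions tend to zero converge on $[0,t]$ to the orbit of $a$. So $\VV(\Psi_ta,a)=0$,
and $\Psi_ta$ is in the class of $a$. Together with \eqref{quad}, this gives
\begin{equation}\label{dquad}
\mathsf d(a,a')\le C|a-a'|^2,\qquad a,a'\in\cA .
\end{equation}

\noindent{\bf The four cases.} Case (a) is immediate. Case (b) follows from
\eqref{dquad} and Ferry's lemma with $n=p=2$.

For (c) and (d), apply the Morse--Norton lemma to $Z=\{b=0\}\subset\cA$ with $k=d-2$.
Two distinct points $a,a'\in Z_i$ are joined in $D_i$ by a curve of length
$\ell\le C|a-a'|$. On this curve $|b|\le v:=(M_i+1)\ell^{d-1}$. Traversing it at speed
$v$ costs at most $Cv\ell$, and waiting at $a'$ is free. So
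$\mathsf d(a,a')\le C|a-a'|^d$ on $Z_i$. By Ferry's lemma with $n=p=d$, the space
$(Z,\mathsf d)$ has zero length. This proves (d).

In case (c), let $b(a)\ne0$. All orbits starting near $a$ cross a small planar disk
through $\Psi_{3/2}a$ at some time in $[1,2]$. Hence countably many planar disks meet
every class that contains no zero of $b$. On each of them, apply \eqref{dquad} and
Ferry's lemma with $n=p=2$. \qed

\section{Applications and a counterexample}

\subsection{The van der Pol equation and the diode circuit}

In this subsection $\sigma>0$ is a locally Lipschitz scalar function with
$\sigma^2(x,y)\le C(1+x^4+y^2)$. For the van der Pol equation
\[
dx=y\,dt,\qquad dy=-\big((x^2-1)y+x\big)dt+\sqrt\eps\,\sigma(x,y)\,dB,
\]
take, following \cite{JWZZ}, $\phi=(1+\sqrt5)/2$ and
$U=1+\frac{\phi-1}{12}x^4+\frac12(y+x^3/3-\phi x)^2$. Then
$\langle b,\nabla U\rangle=-x^4/3+\phi x^2-(\phi-1)y^2$. The other two terms in
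$({\bf L})$ add up to at most $(\eps/2+2\theta)\sigma^2$. So $({\bf L})$ holds for small
$\theta$ and $\eps_0$.

For the diode circuit
\[
L\,di=(E-Ri-v)\,dt+\sqrt\eps\,\sigma(v,i)\,dB,\qquad C\,dv=(i-f(v))\,dt,
\]
with $f(v)=(v-E)^3-(v-E)$, the function $U=1+Li^2+Cv^2$ gives
$\langle b,\nabla U\rangle=-2Ri^2+2Ei-2vf(v)$. Condition $({\bf L})$ follows in the same
way. In the variables $(v,(i-f(v))/C)$ the system is a chain of order two.

By Theorem \ref{dim}(b), the invariant measures of both systems satisfy the LDP, with
rate function $\lim W_{F_n}$. For the circuit this covers all $L,C,R>0$. It includes the
range $1<R<L/C$, for which the phase portrait is left undetermined in
\cite[Remark 4.2]{JWZZ}.

\subsection{A system whose invariant measures satisfy no LDP}

\begin{thm}\label{counter}
Let $d\ge3$, $\alpha\in(0,1)$ and $\sigma={\rm Id}$. There is a globally Lipschitz drift
$b\in C^{d-2,\alpha}_{\rm loc}$ that satisfies $({\bf L})$, whose Aubry set consists of
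zeros of $b$, and that has the following property. There are points $p_0\ne p_1$ and a
sequence $\eps_j\downarrow0$ such that, for each $r>0$ and some $c=c(r)>0$,
\begin{equation}\label{osc}
\mu^{\eps_j}\big(|x-p_{j\bmod2}|\ge r\big)\le e^{-c/\eps_j}\qquad\text{for all large }j .
\end{equation}
In particular, $\{\mu^\eps\}$ satisfies no LDP with speed $1/\eps$.
\end{thm}

The drift attracts points to a fractal closed curve $\Gamma$ of equilibria. On
alternating ranges of small distances from $\Gamma$, it is the negative gradient of one
of two potentials with different minima. The invariant measure $\mu^{\eps_j}$ detects
only the $j$th range.

\medskip
\noindent{\bf Step 1: a coiled tube.} Let $\cT$ be the product of $\RR$ with the closed
unit ball of $\RR^{d-1}$, with coordinates $(z,w)$. For a large even $N$, put
\[
L=N^{d-1},\qquad\lambda=\frac1{2dN},\qquad M=L/\lambda=2dN^d .
\]
The grid $\{1,\dots,N\}^{d-1}$ has a Hamiltonian cycle. Centre it at the origin and
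round all its corners in one fixed way. This gives a smooth embedded closed curve
$\omega:\RR/L\ZZ\to\RR^{d-1}$ with $|\omega|\le\sqrt dN/2$, $\frac12\le|\omega'|\le1$ and
$|\omega''|\le C$. It has an embedded normal tube of radius $2r_0$, with $r_0<\frac14$.
Parallel transport, with the holonomy undone over a unit interval, gives a periodic
orthonormal normal frame $\nu_2,\dots,\nu_{d-1}$ with $|\nu_i'|\le C$. Here $C$ and $r_0$
depend only on $d$. Define
\[
F(z,w)=\lambda\Big(\frac zL+r_0w_1,\ \omega(z)+r_0\sum_{i\ge2}w_i\nu_i(z)\Big).
\]
The second component determines $z$ modulo $L$ and $w_2,\dots,w_{d-1}$. The first then
determines $z$ and $w_1$. So $F$ is injective. It maps $\cT$ into $\{|w|<\frac12\}$, and
$F(z+M,w)=F(z,w)+(1,0)$. The matrix $DF$ is block triangular. If $r_0$ is small, its
singular values lie in $[\lambda/C_0,C_0\lambda]$, with $C_0\ge1$ independent of $N$.

Put $\Lambda=C_0/\lambda$ and $\beta=C_0^2/M$. Since
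$\beta\Lambda^{d-1+\alpha}=O(N^{\alpha-1})$, we can fix $N$ so that
\begin{equation}\label{par}
C_0\lambda<1,\qquad\beta<\tfrac14,\qquad\beta\Lambda^{d-1+\alpha}<1 .
\end{equation}

The core $z\mapsto F(Mz,0)=(z,\lambda\omega(Mz))$ is a graph over the axis. It is
therefore isotopic to the axis in the interior of the solid torus $\cT/\ZZ$. Apply the
isotopy extension theorem and the uniqueness of closed tubular neighbourhoods up to
isotopy and orthogonal bundle maps \cite[Sections 4.6 and 8.1]{Hi}. We obtain a
diffeomorphism $H$ of $\cT$, commuting with the unit translation and equal to the
identity near $\partial\cT$, and orthogonal matrices $O(z)$, such that
\begin{equation}\label{H}
H^{-1}(F(z,w))=\big(z/M,\ \sqrt\beta\,O(z)w\big).
\end{equation}

\noindent{\bf Step 2: two self-similar functions.} Let $\cT_n=F^n(\cT)$ and
$\Gamma=\bigcap_n\cT_n$. The functions $u_*=z\circ H^{-1}-z$ and
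$Q_*=|w|^2\circ H^{-1}-|w|^2$ are smooth and $1$-periodic, and they vanish near
$\partial\cT$. Define
\[
u=z+\sum_{n\ge0}M^{-n}u_*\circ F^{-n},\qquad Q=|w|^2+\sum_{n\ge0}\beta^nQ_*\circ F^{-n},
\]
where the $n$th terms are extended by zero outside $\cT_n$. We have
$\|DF^{-1}\|\le\Lambda$, and the higher derivatives of $F^{-1}$ are bounded by
periodicity. The chain rule and induction give $\|D^kF^{-n}\|\le C_k\Lambda^{kn}$ on
$\cT_n$. By \eqref{par} and interpolation, both series converge in $C^{d-1,\alpha}$. The
functions $Q$ and $u-z$ are $1$-periodic, and \eqref{H} gives
\begin{equation}\label{ss}
u\circ F=u/M,\qquad Q\circ F=\beta Q .
\end{equation}

On $\cT\setminus\cT_1$ we have $Q=|w|^2\circ H^{-1}\in(\beta,1]$, and $|\nabla Q|$ is
bounded below. Hence $\cT_n=\{Q\le\beta^n\}$ and $\Gamma=\{Q=0\}$. On
$\cT_n\setminus\cT_{n+1}$, \eqref{ss} yields, for $k\ge1$,
\begin{equation}\label{der}
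|D^kQ|\le C_k\beta^n\Lambda^{kn},\qquad|D^ku|\le C_kM^{-n}\Lambda^{kn},\qquad
|\nabla Q|\ge c\,\beta^n(C_0\lambda)^{-n}=c\,M^{-n}\Lambda^n .
\end{equation}
By \eqref{ss}, both gradients vanish on $\Gamma$. So $|\nabla u|\le C|\nabla Q|$
throughout $\cT$.

The map $F^n$ is $(C_0\lambda)^n$-Lipschitz, and $F(Ms,0)-(s,0)$ is bounded. So
$\gamma(t)=\lim_nF^n(M^nt,0)$ exists and is continuous, and $u(\gamma(t))=t$. If
$x=F^n(z_n,w_n)\in\Gamma$, then $M^nu(x)=z_n+O(1)$, so $x=\gamma(u(x))$. Thus $\Gamma$ is
a curve parametrized by $u$.

\medskip
\noindent{\bf Step 3: the drift.} Embed $\cT/\ZZ$ in $\RR^d$ by
\[
(z,w)\mapsto\big((2+w_1)\cos2\pi z,\ (2+w_1)\sin2\pi z,\ w_2,\dots,w_{d-1}\big).
\]
From now on $\Gamma$, $\gamma$, $Q$ and $\cos2\pi u$ are regarded as objects in $\RR^d$.
Outside the solid torus, set $Q=k(\sqrt{x_1^2+x_2^2})+x_3^2+\dots+x_d^2$. Here $k$ is
smooth and even, $k(R)=(R-2)^2$ for $R\ge\frac12$, and $k'<0$ on $(0,2)$. The solid torus
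is then $\{Q\le1\}$, and the critical set of $Q$ is $\Gamma\cup\{0\}$.

Let $S=\chi(Q)\cos2\pi u$, where $\chi:[0,\infty)\to[0,1]$ is smooth, equals $1$ on
$[0,\frac14]$ and vanishes on $[\frac12,\infty)$. Choose $\delta>0$ with
$\delta|\nabla S|\le|\nabla Q|/32$ everywhere. The potentials
\[
G_0=Q-\delta S,\qquad G_1=Q+\delta S
\]
attain their minima only at $p_0=\gamma(0)$ and $p_1=\gamma(\frac12)$, respectively.

Let $1=n_0<n_1<\cdots$, with gaps at least $2$, be integers to be chosen in Step 5.
Define $\vartheta:(0,\infty)\to[-1,1]$ to be $1$ on $[\beta,\infty)$ and $(-1)^j$ on
$[\beta^{n_{j+1}-1},\beta^{n_j}]$. On the remaining intervals use rescaled copies of one
smooth transition, up to sign. Then $|\vartheta^{(k)}(t)|\le C_kt^{-k}$. Set $b=0$ on
$\Gamma$ and
\[
b=-\nabla Q+\delta\,\vartheta(Q)\nabla S\qquad\text{elsewhere.}
\]
By \eqref{der}, the $k$th derivatives of $\vartheta(Q)\nabla S$ on
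$\cT_n\setminus\cT_{n+1}$ are $O(\beta^n\Lambda^{(k+1)n})$. A partition of unity in
$\log Q$ and \eqref{par} write this field as a series converging in $C^{d-2,\alpha}$. So
$b$ has the stated regularity and is globally Lipschitz. Condition $({\bf L})$ holds with
$U=1+|x|^2$.

Along solutions of \eqref{sk}, $\frac d{dt}Q\le\frac12|h|^2-\frac{15}{32}|\nabla Q|^2$.
Loops whose actions tend to zero can therefore be based only at critical points of $Q$,
and $b$ vanishes at these points.

\medskip
\noindent{\bf Step 4: two inequalities for Gibbs measures.} Let $G$ be $G_0$ or $G_1$,
with minimum point $p$. Let $\pi$ be the probability measure with density proportional to
$e^{-2G/\eps}$, and write $\|\cdot\|$ for the norm of $L^2(\pi)$. We claim that for fixed
$\kappa>0$ and $r\in(0,\frac12]$, for small $\eps$, and for all bounded locally Lipschitz
$v$,
\begin{align}
\|v\|^2&\le\Big(\int v\,d\pi\Big)^2+e^{\kappa/\eps}\|\nabla v\|^2,\label{P}\\
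\int_{\{r\le Q\le1/2\}}|\nabla Q|^2v^2d\pi
&\le4\eps^2\|\nabla v\|^2+e^{-r/(2\eps)}\|v\|^2 .\label{Hardy}
\end{align}
The method follows \cite{BBCG,HKS}. Put $\cL_G=\frac\eps2\Delta-\nabla G\cdot\nabla$. For
the positive $C^2$ functions $Z$ used below, integration by parts against $v^2/Z$ gives
\begin{equation}\label{ibp}
\int\frac{-\cL_GZ}Z\,v^2d\pi\le\frac\eps2\|\nabla v\|^2 .
\end{equation}

For \eqref{Hardy}, let $\phi$ be smooth and concave, with $\phi(t)=t$ on $[0,\frac12]$ and
$\phi$ constant on $[1,\infty)$. Take $Z=1+Y$ with $Y=e^{(\phi(Q)-r)/\eps}$. Since
$\nabla G\cdot\nabla Q\ge\frac{31}{32}|\nabla Q|^2$,
\[
\cL_GZ\le Y\phi'(Q)\Big(-\frac{15}{32\eps}|\nabla Q|^2+\frac12\Delta Q\Big).
\]
On $\{r/2\le Q\le1\}$ the bracket is at most $-|\nabla Q|^2/(4\eps)$ for small $\eps$. So
$-\cL_GZ/Z$ is nonnegative on $\{Q\ge r/2\}$, and at least $|\nabla Q|^2/(8\eps)$ on
$\{r\le Q\le\frac12\}$. On $\{Q<r/2\}$ it is at least $-Ce^{-r/(2\eps)}$. Now \eqref{ibp}
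gives \eqref{Hardy}.

For \eqref{P}, first note that every $x$ is joined to $p$ by a path on which
$G\le G(x)+\kappa$. Outside the solid torus, decrease $Q$ directly. Inside it, follow
$-\nabla Q$, which does not increase $G$, until very close to $\Gamma$. Then take a short
segment to $\Gamma$, and move along $\Gamma$ to $p$ in the direction in which $G$ decreases.

Fix a ball about $p$ on which $G\le G(p)+\kappa$, and let $\bar v$ be the Lebesgue mean of
$v$ over it. For each $x$, there is a connected finite union $O_x$ of open balls that
contains this ball and $x$, and on which $G\le G(x)+2\kappa$. Let $N_x\subset O_x$ be a
neighbourhood of $x$ on which $G\ge G(x)-\kappa$. The ordinary Poincar\'e inequality on
$O_x$ gives
\[
\int_{N_x}(v-\bar v)^2d\pi\le C_xe^{6\kappa/\eps}\|\nabla v\|^2 .
\]
Next, \eqref{ibp} with $Z=1+|x|^2$ gives
$\|v-\bar v\|^2\le\frac\eps2\|\nabla v\|^2+C\int_{\BB_R}(v-\bar v)^2d\pi$ for a fixed $R$.
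Cover $\BB_R$ by finitely many sets $N_x$. Since $\kappa$ is arbitrary, \eqref{P} follows.

\medskip
\noindent{\bf Step 5: choice of the scales.} Given $n_j$, put $r=\beta^{n_j}$ and
$G=G_{j\bmod2}$. Choose $\eps=\eps_j<1/(j+1)$, smaller than its predecessor, so that
\eqref{P} holds with $\kappa=r/4$, \eqref{Hardy} holds, and
$\eps^{-2}e^{-r/(4\eps)}\le1$. Then choose $n_{j+1}\ge n_j+2$ so that
$|\nabla Q|^2\le e^{-r/(2\eps)}$ on $\{Q\le\beta^{n_{j+1}-1}\}$. These choices involve only
$Q$ and $S$, so the induction defines $\vartheta$ and $b$.

Fix $j$, and write $b=-\nabla G+l$. Then $|l|\le|\nabla Q|/16$. Moreover $l=0$ where
$\beta^{n_{j+1}-1}\le Q\le r$, and where $Q\ge\frac12$. By \eqref{Hardy},
\begin{equation}\label{small}
\|vl\|^2\le\frac1{256}\Big(4\eps^2\|\nabla v\|^2+2e^{-r/(2\eps)}\|v\|^2\Big).
\end{equation}
By elliptic regularity, $\varrho=d\mu^\eps/d\pi$ is $C^1$. Invariance means that
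\[
\int\Big(\frac\eps2\nabla\varrho-\varrho\,l\Big)\cdot\nabla g\,d\pi=0
\]
for compactly supported Lipschitz $g$. For $a>0$, put $v=\varrho\wedge a$ and
$g=\zeta^2(v-a)$, where $\zeta$ is a cut-off equal to $1$ near the support of $l$. Since
$\nabla g=0$ almost everywhere on $\{\varrho\ge a\}$, we obtain
\[
\|\zeta\nabla v\|\le\frac2\eps\|vl\|+2a\|\nabla\zeta\| .
\]
Let $\zeta\uparrow1$ with $\sup|\nabla\zeta|\to0$. Then
$\|\nabla v\|^2\le4\eps^{-2}\|vl\|^2<\infty$. Combining this with \eqref{small} gives
\[
\|\nabla v\|^2\le\frac1{30}\,\eps^{-2}e^{-r/(2\eps)}\|v\|^2
\le\frac1{30}\,e^{-r/(4\eps)}\|v\|^2 .
\]
Since $\int v\,d\pi\le1$, inequality \eqref{P} yields $\|v\|^2\le2$. Letting $a\to\infty$
gives $\|\varrho\|^2\le2$. Therefore
\[
\mu^{\eps_j}(A)\le\sqrt{2\pi(A)}\qquad\text{for every Borel set }A .
\]
The potentials $G_0,G_1$ do not depend on $j$, grow quadratically, and have unique minima.
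So Laplace's estimate for $\pi$ proves \eqref{osc}.

Finally, suppose that an LDP held with rate function $W$. Along odd $j$, the upper bound
forces $\inf W=0$ on every closed ball about $p_1$. Along even $j$, the lower bound and
\eqref{osc} force $\inf W>0$ on a small open ball about $p_1$. This is a contradiction.
\qed

\begin{thebibliography}{99}\small
\bibitem{AS} D. Angeli and E. D. Sontag, Forward completeness, unboundedness
observability, and their Lyapunov characterizations, Systems Control Lett. 38 (1999).
\bibitem{Az} R. Azencott, Grandes d\'eviations et applications, Lecture Notes in Math.
774, Springer, 1980.
\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin, A simple proof of the
Poincar\'e inequality for a large class of probability measures, Electron. Commun.
Probab. 13 (2008).
\bibitem{BC} P. Baldi and L. Caramellino, General Freidlin--Wentzell large deviations
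and positive diffusions, Statist. Probab. Lett. 81 (2011).
\bibitem{CF} A. Chiarini and M. Fischer, On large deviations for small noise It\^o
processes, arXiv:1212.3223.
\bibitem{CL} P. Chigansky and R. Liptser, The Freidlin--Wentzell LDP with rapidly
growing coefficients, arXiv:math/0605365.
\bibitem{DZ} A. Dembo and O. Zeitouni, Large Deviations Techniques and Applications,
2nd ed., Springer, 1998.
\bibitem{DGL} Z. Dong, F. Gu and L. Li, The concentration of zero-noise limits of
invariant measures for stochastic dynamical systems, arXiv:2201.01625.
\bibitem{FFR} A. Fathi, A. Figalli and L. Rifford, On the Hausdorff dimension of the
Mather quotient, Comm. Pure Appl. Math. 62 (2009); arXiv:0711.1359.
\bibitem{FK} J. Feng and T. G. Kurtz, Large Deviations for Stochastic Processes, Amer.
Math. Soc., 2006.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, Random Perturbations of Dynamical
Systems, 3rd ed., Springer, 2012.
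\bibitem{GH} Y. Gao and Y. Han, Selection principle for weak KAM solutions on $\RR^n$
via large deviation principle for diffusions, arXiv:2611.03292.
\bibitem{Hi} M. W. Hirsch, Differential Topology, Springer, 1976.
\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock, Asymptotics of the spectral gap with
applications to the theory of simulated annealing, J. Funct. Anal. 83 (1989).
\bibitem{IW} N. Ikeda and S. Watanabe, Stochastic Differential Equations and Diffusion
Processes, 2nd ed., North-Holland, 1989.
\bibitem{JWZZ} J. Jiang, J. Wang, J. Zhai and T. Zhang, Uniform large deviations and
metastability of random dynamical systems, arXiv:2402.16522.
\bibitem{Kh} R. Khasminskii, Stochastic Stability of Differential Equations, 2nd ed.,
Springer, 2012.
\bibitem{KS} N. N. Krasovskii and A. I. Subbotin, Game-Theoretical Control Problems,
Springer, 1988.
\bibitem{Ma} J. N. Mather, Examples of Aubry sets, Ergodic Theory Dynam. Systems 24 (2004).
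\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Vanishing discount and viscosity selection
problems for mechanical Hamilton--Jacobi equations, arXiv:2609.24009.
\bibitem{NYZ} P. Ni, J. Yan and M. Zavidovique, Selection of critical solutions in
non-monotone vanishing discount problems, arXiv:2609.24032.
\bibitem{Pu} A. A. Puhalskii, Large deviation limits of invariant measures,
arXiv:2006.16456.
\bibitem{WYZZ} J. Wang, H. Yang, J. Zhai and T. Zhang, Large deviation principles for
SDEs under locally weak monotonicity conditions, arXiv:2110.06444.
\bibitem{Wh} H. Whitney, A function not constant on a connected set of critical points,
Duke Math. J. 1 (1935).
\bibitem{Wu} J.-M. Wu, Geometry of Grushin spaces, Illinois J. Math. 59 (2015).
\end{thebibliography}

\end{document}
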